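\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Landau-Lifshitz hierarchy and\\ a matrix of tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki mapped the Landau-Lifshitz hierarchy, for small data and small
times, to exponential flows on a set of ``dressed vacua'' in an infinite
dimensional Grassmann variety. This paper describes these flows globally,
for the elliptic hierarchy of any rank $N\ge2$. Every dressed vacuum has
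an $N\times N$ matrix $T(t)$ of entire tau functions. Its trajectory is a
dressed vacuum exactly where $\det T(t)\ne0$, and the dressing series is
obtained from the columns of $T$ by Miwa shifts. These matrices are
characterized by bilinear equations: the hierarchy is equivalent to a
reduction of the $N$-component KP equations in which the tau functions
are theta functions of order $N$ in the diagonal time. Finally, the orbits
that meet the set of dressed vacua are determined by a condition on the
degrees of certain subbundles.
\end{abstract}

\begin{flushleft}
Mathematics Subject Classification: 37K10, 37K20, 14H60, 14H70\\
Key words: soliton equation, elliptic curve, Grassmann variety,
tau function, bilinear identity
\end{flushleft}

\section{Introduction}

The fully anisotropic Landau-Lifshitz equation
\[
 \rd_t\mathbf S=\mathbf S\times\rd_x^2\mathbf S+\mathbf S\times J\mathbf S
\]
has a Lax pair whose spectral parameter $z$ lies on an elliptic curve
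$\Gamma$ \cite{Sk}. Takasaki \cite{Ta} placed its hierarchy of commuting
flows in the Grassmannian framework of Sato \cite{SS} and Segal and Wilson
\cite{SW}. He took as vacuum the algebra $W_0$ of twisted doubly periodic
matrices, and showed that the hierarchy becomes a family of exponential
flows on the set $\cM$ of dressed vacua $W_0\phi(z)$.

That theorem concerns solutions near the vacuum and small times. In the
theory of the KP hierarchy one knows much more. An entire tau function
detects where the factorization fails, it determines the wave function,
and it is characterized by bilinear equations. We prove all three
statements for the Landau-Lifshitz hierarchy of any rank, and we determine
which orbits meet $\cM$.

Several earlier works are close to this problem. For $2\times2$ matrices,
Hirota \cite{Hi} wrote the equation in bilinear form. Date, Jimbo,
Kashiwara and Miwa \cite{DJKM83} derived a bilinear identity from a free
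fermion on an elliptic curve, and used it to study solitons and
quasi-periodic solutions. Takasaki noted the difficulty of translating
their formalism into a Grassmannian one. Carey et al.\ \cite{CHMS} proved a
Birkhoff type factorization theorem on the torus, and Nijhoff, Zhang and
Zhang \cite{NZZ} recently gave generating equations for the hierarchy in
Miwa variables. In higher rank, vector bundles on curves are known to give
tau functions of the multicomponent KP hierarchy \cite{Pl}. Akhmetshin,
Krichever and Volvovski \cite{AKV} studied KP solutions that are elliptic
in an extra variable, and showed that their poles obey the field
Calogero-Moser equation. That equation is gauge equivalent to a
Landau-Lifshitz equation, by \cite{LOZ} for $N=2$ and by \cite{AZ25} for
the rank $N$ model of \cite{AZ22}. These papers relate one flow to the KP
equation, in coordinates that require distinct poles. The idea of an extra
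elliptic variable, which we use below, is present in them.

Our approach is to regard the space $\CC^N$ on which the Lax matrices act
as the space of theta functions of order $N$. A Fredholm determinant that
is a theta function of one variable then becomes a column vector, and $N$
such determinants form a square matrix $T(t)$. The results are as follows.
\begin{enumerate}
\item For arbitrary initial data, $T(t)$ is entire. The trajectory lies in
$\cM$ if and only if $\det T(t)\ne0$, and then
\[
 \phi(t,z)=(\det T(t))^{-1/N}
 \bigl(T_1(t-[z]_1),\dots,T_N(t-[z]_N)\bigr),
\]
where $T_j$ is the $j$-th column and $[z]_j$ is a Miwa shift
(Theorem \ref{th:global}).
\item A matrix of power series with $\det T(0)=1$ is the tau matrix of a
formal solution if and only if it satisfies bilinear equations of the
$N$-component KP hierarchy. No genericity is assumed
(Theorem \ref{th:bilinear}).
\item The orbit of a point $W_0g(z)$, $\det g=1$, meets $\cM$ if and only
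if the associated bundle has no proper coordinate subbundle of positive
degree (Theorem \ref{th:orbit}).
\end{enumerate}
For $N=2$ the existence of a bilinear form goes back to \cite{Hi,DJKM83}.
To our knowledge, the three equivalences above are new even in that case.

The paper has the following plan. Sections 2 and 3 set up the bundles and
the hierarchy. Section 4 collects the facts on determinants that we need.
Sections 5, 6 and 7 prove the three theorems, and Section 8 contains
concluding remarks.

\section{Theta functions and groups of Laurent series}

Let $\Lambda=2\omega_1\ZZ+2\omega_3\ZZ$, $\Gamma=\CC/\Lambda$ and
$\omega_2=-\omega_1-\omega_3$. Let $\sigma(z),\zeta(z),\wp(z)$ be the
Weierstrass functions, with $\zeta(z+\lambda)=\zeta(z)+\eta_\lambda$ for
$\lambda\in\Lambda$. By Legendre's relation,
$\eta_\lambda\mu-\eta_\mu\lambda$ lies in $2\pi i\ZZ$, and equals
$\pm2\pi i$ when $\lambda,\mu$ form a basis of $\Lambda$.

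Fix $N\ge2$. Let $\Theta$ be the $N$-dimensional space of entire functions
with the same multipliers as $\sigma(u)^N$. We choose a basis, identify
$\Theta$ with column vectors, and let $y(u)$ be the row of basis functions.
Thus $y(u)f=f(u)$. The operators
$(h_\lambda f)(u)=e^{-\eta_\lambda u}f(u+\lambda/N)$ preserve $\Theta$ and
satisfy
\begin{equation}
 y(u+\lambda/N)=e^{\eta_\lambda u}y(u)h_\lambda,\qquad
 h_\lambda h_\mu=e^{-\eta_\mu\lambda/N}h_{\lambda+\mu}.
 \label{eq:heis}
\end{equation}
Hence $h_{2\omega_1}$ and $h_{2\omega_3}$ commute up to a primitive $N$-th
root of unity, and act irreducibly. Up to scalars and a choice of basis,
they are the clock and shift matrices of Belavin's model \cite{Be}. For
$N=2$ we choose the basis so that $h_{2\omega_a}$ is proportional to the
Pauli matrix $\sigma_a$.

Let $V$ be the algebra of $N\times N$ matrices holomorphic in a punctured
neighborhood of $z=0$. The vacuum $W_0\subset V$ is the subalgebra of
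matrices that extend holomorphically to $\CC\setminus\Lambda$ with
\[
 X(z+\lambda)=h_\lambda^{-1}X(z)h_\lambda .
\]
Put $G=\{g\in V\mid\det g=1\}$ and $\Gout=G\cap W_0$. Let $\Gin$ be the
subgroup of elements of $G$ that are holomorphic at $0$.

For $u\in\CC$, let $E^u$ be the vector bundle on $\Gamma$ whose sections
are the row vectors with
\[
 v(z+\lambda)=e^{\eta_\lambda(u+z/N)}v(z)h_\lambda .
\]
By (\ref{eq:heis}), $y(u+z/N)$ is a holomorphic section. The multipliers of
$\det E^u$ differ from those of $\sigma(z)$ by constants, so
$\deg E^u=1$. We have $E^u=E^0\otimes L_u$, where $L_u$ has the multipliers
of $\sigma(z+u)/\sigma(z)$ and runs through all line bundles of degree zero.

We use two consequences of Atiyah's classification \cite{At,Tu}.
\begin{itemize}
\item[(A1)] An indecomposable bundle of rank $N$ and degree one on $\Gamma$
is stable. It is determined up to isomorphism by its determinant.
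\item[(A2)] A nonzero bundle of degree $\le0$ on $\Gamma$ has a nonzero map
to some line bundle of degree zero.
\end{itemize}

\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item An element of $W_0$ that is holomorphic at $0$ is a constant scalar.
\item $E^u$ is stable, $H^1(E^u)=0$, and $y(u+z/N)$ spans $H^0(E^u)$.
\item Let $v_m$ be meromorphic sections of bundles $E^{u_m}$ that are
holomorphic off $\Lambda$ and span $\CC^N$ at each $z\notin\Lambda$. Let
$X$ be an element of $V$ or a matrix of formal Laurent series. If each
$v_mX$ is the expansion of a section of $E^{u_m}$ holomorphic off
$\Lambda$, then $X\in W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix in 1 is entire and $N\Lambda$-periodic, hence constant. It
commutes with all $h_\lambda$, so it is scalar. This says that $E^u$ is
simple, and (A1) gives stability. If a column $w$ is a holomorphic section
of the dual bundle, then $w(z)y(u+z/N)$ is a holomorphic element of $W_0$
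of rank at most one. It must vanish, so $w=0$. Serre duality and the
Riemann-Roch theorem now give 2.

For 3, choose $N$ of the $v_m$ that are independent at a given
$z_0\notin\Lambda$, and let $Y$ have these rows. The formula $X=Y^{-1}(YX)$
continues $X$ meromorphically to $\CC\setminus\Lambda$, with the required
periodicity and with no pole at $z_0$. The continuation is unique and $z_0$
is arbitrary.
\end{proof}

\section{Landau-Lifshitz hierarchy of rank $N$}

The times are $t=(t_{jn})$, $1\le j\le N$, $n\ge1$, and we write
$\rd_{jn}=\rd/\rd t_{jn}$. We call $t$ \emph{finite} if only finitely many
$t_{jn}$ are nonzero. Put
\[
 \xi_j(t,z)=\sum_{n\ge1}t_{jn}z^{-n},\qquad
 \xi(t)=\diag(\xi_1,\dots,\xi_N).
\]
We split $t$ into its diagonal and traceless parts,
\[
 \bar t_n=\frac1N\sum_jt_{jn},\qquad t^\circ_{jn}=t_{jn}-\bar t_n,
\]
and write $\xi^\circ=\xi(t^\circ)$. The hierarchy involves only $t^\circ$.
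The diagonal times will be auxiliary variables.

Following \cite{RS,GM,Ta}, the evolution of $\phi(z)\in\Gin$ is defined by
\begin{equation}
 \phi(z)e^{-\xi^\circ}=\chi(t,z)^{-1}\phi(t,z),\qquad
 \chi(t,z)\in\Gout,\quad\phi(t,z)\in\Gin .
 \label{eq:factor}
\end{equation}
By Lemma \ref{lem:bundle}, a solution is unique up to an $N$-th root of
unity. Let $\Pi_j$ be the $j$-th diagonal matrix unit. Differentiating
(\ref{eq:factor}) gives
\begin{equation}
 \rd_{jn}\phi(t,z)=A_{jn}\phi(t,z)-\phi(t,z)z^{-n}(\Pi_j-I/N).
 \label{eq:sato}
\end{equation}
Here $A_{jn}=\rd_{jn}\chi\cdot\chi^{-1}$ is the unique traceless element of
$W_0$ with the same principal part as $z^{-n}\phi(\Pi_j-I/N)\phi^{-1}$. A
\emph{formal solution} is an element of $\mathrm{SL}(N,\CC[[t,z]])$ that
satisfies (\ref{eq:sato}). It is determined by its value at $t=0$.

The spin variables are the projectors $S_j=\phi(t,0)\Pi_j\phi(t,0)^{-1}$.
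For $N=2$ one recovers the hierarchy of \cite{Ta}, with times
$t_n=(t_{1n}-t_{2n})/2$ and spin matrix $S_1-S_2$.

Let $\cM=\{W_0\phi\mid\phi\in\Gin\}$ be the set of all dressed vacua. Unlike
\cite{Ta}, we do not restrict it to an open cell. For finite $t$, the point
\begin{equation}
 W(t)=W_0\phi(z)e^{-\xi^\circ}
 \label{eq:flow}
\end{equation}
lies in $\cM$ if and only if (\ref{eq:factor}) is solvable. Indeed, since
$W_0$ is an algebra with unit, two elements $g,g'\in G$ satisfy
$W_0g=W_0g'$ exactly when $g'g^{-1}\in\Gout$.

\section{Determinants on Grassmann variety}

The lemmas of this section are versions, for subspaces of index one, of
standard facts on tau functions \cite{SW,DJKM81,KL}. We include proofs
because the normalizations matter.

Fix $g\in G$. Choose $\rho>0$ so that $g$ is holomorphic for
$0<|z|\le\rho$ and $2\rho<|\lambda|$ for all nonzero $\lambda\in\Lambda$.
Let $H$ be the space of square integrable row vectors on $|z|=\rho$, and
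let $\Res$ denote $(2\pi i)^{-1}\oint dz$. Write $H=H_+\oplus H_-$, where
$H_+$ is spanned by the nonnegative powers of $z$ and $H_-$ by the negative
ones. The projections are $P_\pm$, and $e_1,\dots,e_N$ are the standard row
vectors. Diagonal matrices act on $H$ componentwise.

Let $U^u\subset H$ consist of the $L^2$ boundary values of sections of
$E^u$ that are holomorphic outside the discs $|z-\lambda|\le\rho$. Put
$U=U^0g$. For finite $t$, let $E_t$ be the bundle that equals $E^0$ away
from $0$, a section $v$ being regular at $0$ when $vge^{-\xi(t)}$ is. It
has degree one and is trivialized near $0$. As in the Krichever
construction \cite[\S6]{SW}, $U$ is closed, and
$P_-:Ue^{-\xi(t)}\to H_-$ is a Fredholm operator with kernel $H^0(E_t)$ and
cokernel $H^1(E_t)$. Its index is one.

We let $t$ range over the Banach space
\[
 \cT=\Bigl\{t\Bigm|\sum_{j,n}n|t_{jn}|\rho^{-n}<\infty\Bigr\},
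\]
in which finite times are dense. For $|a|<\rho$, let
$[a]=(a,a^2/2,a^3/3,\dots)$, and let $[a]_k\in\cT$ be this sequence placed
in the $k$-th component. Put $p=e^{-\xi(t)}$. Since $P_-z^{-n}P_+$ has rank
$Nn$, the operator $P_-pP_+$ is of trace class, and it is holomorphic in
$t\in\cT$.

Let $K=\CC\oplus H_-$, with projection $\pi:K\to H_-$. Choose an
isomorphism $w:K\to U$ such that $P_-w-\pi$ has finite rank. For a bounded
linear form $\ell$ on $H$, the Fredholm determinant
\[
 \Delta(t,\ell)=\det\nolimits_K\bigl(\ell\,pw\oplus p^{-1}P_-pw\bigr)
\]
is linear in $\ell$ and entire in $t$. Hence $\Delta(t,\ell)=\ell(s(t))$
for an entire function $s:\cT\to H$. A Fredholm determinant is nonzero
exactly when the operator is invertible. Therefore
\begin{equation}
 s(t)\in Up\cap H_+,\qquad
 s(t)\ne0\iff P_-:Up\to H_-\text{ is onto}.
 \label{eq:kernel}
\end{equation}
Write $s_k(t;z)$ for the components of $s(t)$, and put
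$\tau_k(t)=s_k(t;0)$.

Let $\ell_{k,a}(x)=(P_+x)_k(a)$ and $\ell_k=\ell_{k,0}$. The shift of $t$
by $[a]_k$ multiplies $p$ by $q=I-az^{-1}\Pi_k$. For $x\in H$ one computes
\begin{gather}
 qP_-q^{-1}x=P_-x+a\,\ell_{k,a}(x)z^{-1}e_k,\qquad
 \ell_k(q^{-1}x)=\ell_{k,a}(x),\label{eq:q1}\\
 q^{-1}P_-qx=P_-x-a\,\ell_k(x)(z-a)^{-1}e_k.\label{eq:q2}
\end{gather}

\begin{lemma}\label{lem:shift}
$s_k(t;a)=\tau_k(t-[a]_k)$.
\end{lemma}

\begin{proof}
By (\ref{eq:q1}), the operator defining $\Delta(t-[a]_k,\ell_k)$ arises
from the one defining $\Delta(t,\ell_{k,a})$ by adding multiples of the
first row to the other rows.
\end{proof}

\begin{lemma}\label{lem:bilinear}
For $i\ne j$ there are entire functions $\tau^{ij}_1,\dots,\tau^{ij}_N$,
with $\tau^{ij}_i=\tau_j$ and $\tau^{ij}_j=-\tau_i$, such that
\begin{equation}
 \sum_{k=1}^N\Res z^{-\delta_{ki}-\delta_{kj}}e^{\xi_k(t-t',z)}
 \tau_k(t-[z]_k)\,\tau^{ij}_k(t'+[z]_k)=0
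 \label{eq:bilinear}
\end{equation}
as an identity of Taylor series about any point $t=t'$.
\end{lemma}

\begin{proof}
For $v\in H$, let $\Delta^{ij}(t,v)$ be the determinant of the operator
\[
 (c,f)\mapsto\bigl(\ell_i(x),\,\ell_j(x),\,p^{-1}P_-x\bigr),
 \qquad x=cv+pwf,
\]
on $\CC\oplus K$. It is a bounded linear form in $v$ and vanishes on $Up$.
For $v\in H_+$ it equals $\ell_i(v)\tau_j-\ell_j(v)\tau_i$. Hence
$\Delta^{ij}(t,v)=\Res\sum_kv_ks^{ij}_k(t;z)$ for a vector
\[
 s^{ij}(t)\in z^{-1}(\tau_je_i-\tau_ie_j)+H_+ .
\]

For $k\ne i,j$, put $\tau_k^{ij}(t)=\Delta^{ij}(t,z^{-1}e_k)$. We have
$z^{-1}e_k=q\,(z-a)^{-1}e_k$. By (\ref{eq:q2}) and a column operation,
\[
 \tau^{ij}_k(t+[a]_k)=\Delta^{ij}\bigl(t,(z-a)^{-1}e_k\bigr)=s^{ij}_k(t;a).
\]
For $k=i$, take $v=(a^{-1}+(z-a)^{-1})e_i$, so that
$\Delta^{ij}(t,v)=s_i^{ij}(t;a)$. The upper left entry of the operator is
$a^{-1}$. By (\ref{eq:q2}), its Schur complement is the operator defining
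$\tau_j(t+[a]_i)$. Thus $s_i^{ij}(t;a)=a^{-1}\tau_j(t+[a]_i)$. The case
$k=j$ follows by antisymmetry.

Equation (\ref{eq:bilinear}) now says that $\Delta^{ij}(t',\cdot)$ vanishes
on the vector $s(t)e^{\xi(t-t')}$, which lies in $Ue^{-\xi(t')}$.
\end{proof}

Up to signs, (\ref{eq:bilinear}) are bilinear equations of the
$N$-component KP hierarchy for neighboring charges \cite{DJKM81,KL}.
Applying $\rd_{k1}$ at $t=t'$ gives
\begin{equation}
 \tau_k\tau_k^{ij}=\tau_i\,\rd_{k1}\tau_j-\tau_j\,\rd_{k1}\tau_i
 \qquad(k\ne i,j).
 \label{eq:aux}
\end{equation}
So (\ref{eq:bilinear}) is a closed system for nonzero
$\tau_1,\dots,\tau_N$. When $t$ and $t'$ differ only in the $i$-th
component, it reads
\[
 \Res z^{-1}e^{\xi_i(t-t',z)}\tau_i(t-[z]_i)\tau_j(t'+[z]_i)
 =\tau_j(t)\tau_i(t').
\]
The terms linear in $t_{i2}-t'_{i2}$ and in $t_{i3}-t'_{i3}$ give the
modified KP equations
\begin{equation}
 (D_{i1}^2+D_{i2})\,\tau_i\cdot\tau_j=0,\qquad
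 (D_{i1}^3-3D_{i1}D_{i2}-4D_{i3})\,\tau_i\cdot\tau_j=0,
 \label{eq:mkp}
\end{equation}
where $D_{in}$ is Hirota's operator in $t_{in}$.

\begin{lemma}\label{lem:cocycle}
Let $d\in\cT$ satisfy $d^\circ=0$. Suppose that $Ue^{-\xi(d)}=Ue^b$ for a
scalar function $b$ holomorphic on $|z|\le\rho$. Then
$s(t+d)=m\,e^bs(t)$, where the number $m\ne0$ depends on $t$ only through
$\bar t$.
\end{lemma}

\begin{proof}
Let $B=P_-b|_{H_-}$. Since $bH_+\subset H_+$, we have $P_-e^b=e^BP_-$. The
maps
\[
 e^{-\xi(d)}w\,(1\oplus e^{\xi(d)}),\qquad e^bw\,(1\oplus e^{-B})
\]
are isomorphisms of $K$ onto the same space. Composed with $P_-$, each
differs from $\pi$ by a trace class operator. So the first is the second
followed on the right by an invertible operator $C$ that has a determinant
and is independent of $t$. Substituting this, and using invariance of
determinants under conjugation, we get
\[
 \Delta(t+d,\ell)=\det C\cdot\det\bigl(e^{-B}p^{-1}e^Bp\bigr)\cdot
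 \Delta(t,\ell\circ e^b).
\]
If $[X,Y]$ is of trace class, then
$\det(e^Xe^Ye^{-X}e^{-Y})=\exp\tr[X,Y]$ \cite{HH}. The middle factor is
therefore $\exp\tr[-B,\xi]$. As $b$ is scalar, this trace is the sum over
$k$ of one linear form evaluated on $\xi_k$. It depends only on
$\sum_k\xi_k$.
\end{proof}

\section{Tau matrix and global dynamics}

We now take $g=\phi\in\Gin$ and determine how $s(t)$ depends on the
diagonal times. Define $\zeta_n$ by
$\zeta(z-a)=\sum_{n\ge1}a^{n-1}\zeta_n(z)$, and put
\[
 \alpha(\bar t,z)=\sum_n\bar t_n\zeta_n(z),\qquad
 \beta(\bar t,z)=\sum_n\bar t_n\bigl(\zeta_n(z)-z^{-n}\bigr).
\]
The function $\beta$ is holomorphic on $|z|\le\rho$. The function $\alpha$
is holomorphic outside the discs, and
$\alpha(\bar t,z+\lambda)=\alpha(\bar t,z)+\bar t_1\eta_\lambda$. Writing
$u=-\bar t_1$ in this section, we obtain $U^0e^{-\alpha}=U^u$, and hence
\begin{equation}
 Ue^{-\xi(t)}=U^u\phi\,e^{-\xi^\circ}e^{\beta}.
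 \label{eq:twist}
\end{equation}

\begin{lemma}\label{lem:theta}
There are a nowhere vanishing entire function $m_0(\bar t)$ and a matrix
$\Phi(t,z)$ such that
\begin{equation}
 s(t;z)=m_0(\bar t)\,e^{\beta(\bar t,z)}\,y(u+z/N)\,\Phi(t,z).
 \label{eq:Phi}
\end{equation}
The matrix $\Phi$ is holomorphic for $t\in\cT$ and $|z|<\rho$, depends on
$t$ only through $t^\circ$, and satisfies $\Phi(0,z)=\phi(z)$.
\end{lemma}

\begin{proof}
For $t^\circ=0$, equations (\ref{eq:kernel}), (\ref{eq:twist}) and Lemma
\ref{lem:bundle} show that $s=m_0(\bar t)e^\beta y(u+z/N)\phi$ with
$m_0\ne0$. This defines $m_0$. For general $t$ put
$\hat s=s/(m_0e^\beta)$.

Let $d^\circ=0$ and $\bar d_1=\lambda\in\Lambda$. By Legendre's relation,
$\exp(\eta_\lambda z-\alpha(\bar d,z))$ is doubly periodic, so it maps $U$
onto itself. Thus Lemma \ref{lem:cocycle} applies with
$b=\beta(\bar d,z)-\eta_\lambda z$. It gives
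$\hat s(t+d)=\mu\,\hat s(t)$ with a scalar function $\mu$ of $z$ that is
independent of $t^\circ$. Setting $t^\circ=0$ identifies $\mu$ with the
multiplier of $y(u+z/N)$ under $u\mapsto u-\lambda$.

The case $\lambda=0$ shows that $\hat s$ is independent of
$\bar t_2,\bar t_3,\dots$. The general case shows that each component
$\hat s_j$, as a function of $u+z/N$, belongs to $\Theta$. Take this
element of $\Theta$ as the $j$-th column $\Phi_j$.
\end{proof}

We call $T(t)=\Phi(t,0)$ the \emph{tau matrix} of $\phi$, and denote its
columns by $T_j$.

\begin{lemma}\label{lem:factor}
Let $t$ be finite. Then $\det\Phi(t,z)=\det T(t)$, and (\ref{eq:factor}) is
solvable if and only if $\det T(t)\ne0$. In that case
$\phi(t,z)=\Phi(t,z)/c(t)$, where $c^N=\det T$.
\end{lemma}

\begin{proof}
Put $X=\Phi(t,z)e^{\xi^\circ}\phi(z)^{-1}$. By (\ref{eq:twist}) and
(\ref{eq:Phi}), $y(u+z/N)X\in U^u$ for every $u$. This vector is also
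holomorphic for $0<|z|<\rho$, with the same boundary values, so it extends
to a section of $E^u$ off $\Lambda$. Lemma \ref{lem:bundle} gives
$X\in W_0$. Hence $\det X=\det\Phi$ is doubly periodic and holomorphic at
$0$, and so is constant. If this constant is nonzero, $\chi=X/c$ and
$\Phi/c$ solve (\ref{eq:factor}).

Conversely, let $\chi$ and $\phi(t,z)$ solve (\ref{eq:factor}). Then
$E_{t^\circ}\simeq E^0$, so $s(t^\circ)\ne0$ by (\ref{eq:kernel}), and
$\Phi(t,\cdot)\ne0$. The matrix $\Phi(t,z)\phi(t,z)^{-1}=X\chi^{-1}$ lies
in $W_0$ and is holomorphic at $0$. It is therefore a nonzero scalar, and
$\det T(t)\ne0$.
\end{proof}

It remains to recover $\Phi$ from $T$. Let
$\nabla_j(z)=\sum_nz^{n-1}\rd_{jn}$, and choose $c(t)$ near $t=0$ with
$c(0)=1$.

\begin{lemma}\label{lem:miwa}
$\Phi_j(t,z)=T_j(t-[z]_j)$. Moreover, as power series in $t$ and $z$,
\begin{equation}
 \nabla_j(z)\log c(t)=-\bigl(\phi(t,z)^{-1}\rd_z\phi(t,z)\bigr)_{jj}.
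 \label{eq:logc}
\end{equation}
\end{lemma}

\begin{proof}
Define $R$ by $e^{R(\bar t)}=m_0(\bar t)e^{\beta(\bar t,0)}$, so that
\begin{equation}
 \tau_j(t)=e^{R(\bar t)}\,y(-\bar t_1)\,T_j(t).
 \label{eq:tauR}
\end{equation}
The shift by $-[z]_j$ changes $\bar t$ by $-[z]/N$. Lemmas \ref{lem:shift}
and \ref{lem:theta} give
\begin{gather}
 y(u+z/N)\,T_j(t-[z]_j)=\kappa\,y(u+z/N)\,\Phi_j(t,z),\notag\\
 \log\kappa=R(\bar t)-R(\bar t-[z]/N)+\beta(\bar t,z)-\beta(\bar t,0).
 \label{eq:kappa}
\end{gather}
At $t^\circ=0$ the first equation expresses $\kappa$ as a ratio of two
elements of $\Theta$ evaluated at $u+z/N$. So $\kappa$ depends on $\bar t$
only through $u$, and it is an entire elliptic function of $u$. Thus
$\kappa=\kappa(z)$, $\kappa(0)=1$, and
$T_j(t-[z]_j)=\kappa(z)\Phi_j(t,z)$.

The left side is annihilated by $\rd_z+\nabla_j(z)$. Substitute
$\Phi=c\,\phi(t,z)$ and multiply by the $j$-th row of $\phi(t,z)^{-1}$.
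The result is
\begin{equation}
 \frac{\kappa'}{\kappa}+\nabla_j\log c+(\phi^{-1}\rd_z\phi)_{jj}
 +(\phi^{-1}\nabla_j\phi)_{jj}=0.
 \label{eq:four}
\end{equation}
Write $(\phi^{-1}\rd_{jn}\phi)_{jj}=\sum_{m\ge1}\Omega_{nm}z^{m-1}$. By
(\ref{eq:sato}), the residue of $\tr(A_{jm}A_{jn})$ at $0$ is
$\Omega_{nm}+\Omega_{mn}$. This trace is an elliptic function with a single
pole, so $\Omega$ is skew-symmetric. The last term of (\ref{eq:four}),
which is $\sum\Omega_{nm}z^{n+m-2}$, therefore vanishes.

Now sum (\ref{eq:four}) over $j$. We have $\sum_j\nabla_jc=0$ because $c$
depends only on $t^\circ$, and $\tr(\phi^{-1}\rd_z\phi)=0$ because
$\det\phi=1$. Hence $\kappa=1$, and (\ref{eq:four}) becomes
(\ref{eq:logc}).
\end{proof}

Together these lemmas prove the first main result.

\begin{theorem}\label{th:global}
For every $\phi(z)\in\Gin$, the tau matrix $T(t)$ is entire on $\cT$,
depends only on $t^\circ$, and satisfies $T(0)=\phi(0)$. For every finite
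$t$, the point $W(t)$ of (\ref{eq:flow}) belongs to $\cM$ if and only if
$\det T(t)\ne0$. In that case
\begin{equation}
 \phi(t,z)=(\det T(t))^{-1/N}
 \bigl(T_1(t-[z]_1),\dots,T_N(t-[z]_N)\bigr).
 \label{eq:main}
\end{equation}
In particular, the spin variables $S_j=T\Pi_jT^{-1}$ are meromorphic for
all complex times.
\end{theorem}

\section{Bilinear form of Landau-Lifshitz hierarchy}

We first extend the tau matrix to formal initial data. By (\ref{eq:sato})
and (\ref{eq:logc}), each Taylor coefficient of $\phi(t,z)$ and of
$T=c\,\phi(t,0)$ depends on only finitely many Taylor coefficients of
$\phi(z)$. An element of $\mathrm{SL}(N,\CC[[z]])$ agrees to any given order
with an element of $\Gin$: truncate it and divide by an $N$-th root of the
determinant. Hence every such element has a formal solution and a formal
tau matrix, and (\ref{eq:main}) remains valid.

We shall twice use the following remark. If a power series is fixed by a
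shift operator $\exp(\sum_nz^n\delta_n)$, where the $\delta_n$ are constant
vector fields, then every $\delta_n$ annihilates it. This follows by taking
the logarithm of the operator.

Define a quadratic form $Q$ by
\[
 Q(\bar t)=\frac N2\sum_{m,n\ge1}Q_{mn}\bar t_m\bar t_n,\qquad
 \wp(z-a)-\frac1{(z-a)^2}=\sum_{m,n\ge1}Q_{mn}a^{m-1}z^{n-1}.
\]
Since $\zeta'=-\wp$, it satisfies
\begin{equation}
 Q(\bar t-[z]/N)-Q(\bar t)=\beta(\bar t,z)-\beta(\bar t,0)+Q([z]/N).
 \label{eq:Q}
\end{equation}
Compare this with (\ref{eq:kappa}), where $\kappa=1$. Each first derivative
of $R-Q$ is fixed by the shift by $[z]/N$, so $R-Q$ is affine.

The identity (\ref{eq:bilinear}) is unchanged when all $\tau_k$ and
$\tau^{ij}_k$ are multiplied by the exponential of an affine function of
$\bar t$. It is also unchanged by a translation of $\bar t_1$, which alters
$Q$ by an affine function. By (\ref{eq:tauR}), for every $u\in\CC$ the
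functions
\begin{equation}
 \tau_j(t)=e^{Q(\bar t)}\,y(u-\bar t_1)\,T_j(t),\qquad j=1,\dots,N,
 \label{eq:lift}
\end{equation}
therefore satisfy (\ref{eq:bilinear}).

Call $u$ \emph{admissible} if $y(u)T_j(0)\ne0$ for all $j$. This excludes
finitely many points of $\Gamma$. For admissible $u$, (\ref{eq:aux})
determines the $\tau^{ij}_k$, and each coefficient of (\ref{eq:bilinear})
involves finitely many coefficients of $T$. So the identity also holds for
formal tau matrices.

We turn to the converse. Let $T$ be any matrix of formal power series in
$t^\circ$ with $\det T(0)=1$. Suppose that, for one admissible $u$, the
series (\ref{eq:lift}) satisfy (\ref{eq:bilinear}) for all $i\ne j$. Let
$\Phi(t,z)$ be the matrix with columns $T_j(t-[z]_j)$.

\begin{lemma}\label{lem:converse}
All Taylor coefficients in $t$ of $X=\Phi(t,z)e^{\xi^\circ}\Phi(0,z)^{-1}$
belong to $W_0$.
\end{lemma}

\begin{proof}
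Introduce vectors $\psi$ and $\psi^{ij}$ with components
\[
 \psi_k=e^{\xi_k}\tau_k(t-[z]_k),\qquad
 \psi^{ij}_k=z^{-\delta_{ki}-\delta_{kj}}e^{-\xi_k}\tau^{ij}_k(t+[z]_k).
\]
Let $\cV\subset\CC((z))^N$ be the span of the Taylor coefficients of
$\psi$. By (\ref{eq:bilinear}), $\cV$ is orthogonal to all Taylor
coefficients of all $\psi^{ij}$ under the residue pairing. By (\ref{eq:Q}),
\begin{equation}
 \psi=e^{Q(\bar t)-\beta(\bar t,0)}\,Y(\bar t,z)\,X(t^\circ,z)\,F(z),
 \label{eq:psi}
\end{equation}
where
\[
 Y=e^{\alpha(\bar t,z)}y(u-\bar t_1+z/N),\qquad F=e^{Q([z]/N)}\Phi(0,z).
\]

Let $\cU$ be the space of meromorphic sections of $E^u$ with poles only on
$\Lambda$. The Taylor coefficients of $Y$ lie in $\cU$ and span each fiber
off $\Lambda$. Their span is stable under multiplication by $\zeta_n$ for
$n\ge2$, because $\rd Y/\rd\bar t_n=\zeta_nY$. These functions, together
with $1$, span the coordinate ring of $\Gamma\setminus\{0\}$. By Nakayama's
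lemma, the coefficients of $Y$ span $\cU$. Setting $t^\circ=0$ in
(\ref{eq:psi}), we get $\cU F\subset\cV$.

We claim that $\cV=\cU F$. Let $v\in\cV$. Since $H^1(E^u)=0$ and $F$ is
invertible over $\CC[[z]]$, every principal part occurs in $\cU F$. So we
may assume that $v$ has no pole. Pairing with $\psi^{ij}|_{t=0}$ gives
\[
 v_i(0)\tau_j(0)=v_j(0)\tau_i(0).
\]
After subtracting a multiple of $\psi|_{t=0}\in\cU F$, we may assume that
$v(0)=0$. Suppose that $v=z^mv^{(m)}+O(z^{m+1})$ with $m\ge1$. At $t=0$,
the $i$-th component of $\rd_{im}\psi^{ij}$ is
$-\tau_j(0)z^{-m-1}+O(z^{-m})$, and the other components are $O(z^{-1})$.
Pairing with $v$ gives $v_i^{(m)}\tau_j(0)=0$. Since $u$ is admissible,
$v^{(m)}=0$. Thus $v=0$, which proves the claim.

The variables $\bar t$ and $t^\circ$ are independent. So (\ref{eq:psi})
shows that each Taylor coefficient of $X$ maps $\cU$ into $\cU$, and Lemma
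\ref{lem:bundle} applies.
\end{proof}

It follows that the Taylor coefficients of
$\det X=\det\Phi(t,z)/\det\Phi(0,z)$ are elliptic functions without poles.
So $\det X$ is independent of $z$. Put
\[
 \phi(t,z)=(\det\Phi)^{-1/N}\Phi,\qquad \chi=(\det X)^{-1/N}X,
\]
with roots of constant term $1$. Then $\chi$ has coefficients in $W_0$ and
$\phi(t,z)=\chi\,\phi(0,z)e^{-\xi^\circ}$. Thus $\phi(t,z)$ is a formal
solution.

Let $\tilde T$ be its tau matrix. By (\ref{eq:main}), the matrices with
columns $T_j(t-[z]_j)$ and $\tilde T_j(t-[z]_j)$ are scalar multiples of
each other. Hence $T=f\tilde T$ for a scalar series $f(t^\circ)$ with
$f(0)=1$, and $f(t-[z]_j)$ is independent of $j$. By the remark on shifts,
$(\rd_{jn}-\rd_{kn})f=0$ for all $j,k,n$. So $f=1$ and $T=\tilde T$. We have
proved the following.

\begin{theorem}\label{th:bilinear}
Let $T$ be an $N\times N$ matrix of formal power series in $t^\circ$ with
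$\det T(0)=1$. The following are equivalent.
\begin{enumerate}
\item $T$ is the tau matrix of a formal solution of the Landau-Lifshitz
hierarchy.
\item The series (\ref{eq:lift}) satisfy (\ref{eq:bilinear}) for all
$i\ne j$, for one admissible $u$.
\item They do so for every admissible $u$.
\end{enumerate}
The map $T\mapsto(T_1(-[z]_1),\dots,T_N(-[z]_N))$ is a bijection from these
matrices onto $\mathrm{SL}(N,\CC[[z]])$. If this series in $z$ converges,
then $T$ is entire on $\cT$ for small $\rho$, and Theorem \ref{th:global}
applies.
\end{theorem}

Let us write out the lowest equations for $N=2$, with $x=t_1$. Regard
$T_1,T_2$ as theta functions of $u$. Since $Q_{11}=0$, the first equation
of (\ref{eq:mkp}) becomes
\begin{equation}
 \bigl((D_x-D_u)^2+2D_{t_2}\bigr)\,T_1\cdot T_2=0.
 \label{eq:one}
\end{equation}
Let $w_a(z)=\sqrt{\wp(z)-\wp(\omega_a)}=z^{-1}+O(z)$. For
$f_1,f_2\in\Theta$, the classical addition formulas take the form
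\[
 \frac{f_1(u+v)f_2(u-v)}{\sigma(2u)\sigma(2v)}
 =c_0\det(f_1,f_2)+\sum_{a=1}^3c_a\det(f_1,\sigma_af_2)\,w_a(2u)w_a(2v)
\]
with nonzero constants $c_0,\dots,c_3$. This is the decomposition of the
left side under translations by half periods. We have
$\sigma(2v)w_a(2v)=1-2\wp(\omega_a)v^2+O(v^4)$. So (\ref{eq:one}) is
equivalent to
\[
 D_x\det(T_1,T_2)=0,\qquad
 \bigl(D_x^2+2D_{t_2}-4\wp(\omega_a)\bigr)\det(T_1,\sigma_aT_2)=0
 \quad(a=1,2,3),
\]
where the Hirota operators act on the pair $T_1\cdot T_2$. These are four
bilinear equations for four functions, of the kind known from
\cite{Hi,DJKM83}. Here they appear as the components of a single modified
KP equation.

\section{Orbits of dressed vacua}

The exponential flows act on all points $W_0g$, $g\in G$. Theorem
\ref{th:global} describes an orbit as soon as one of its points lies in
$\cM$. We now determine when there is such a point.

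Fix $g\in G$, and let $E_t$, $s(t)$ and $\tau_j(t)$ be as in Section 4. We
first note that
\begin{equation}
 W_0ge^{-\xi^\circ}\in\cM\iff E_{t^\circ}\text{ is stable}.
 \label{eq:stable}
\end{equation}
Indeed, $\det E_{t^\circ}=\det E^0$, so by (A1) stability means
$E_{t^\circ}\simeq E^0$. Such an isomorphism is an invertible
$\chi\in W_0$ for which $\chi ge^{-\xi^\circ}$ is holomorphic and invertible
at $0$. Then $\det\chi$ is constant and can be scaled to $1$.

For a nonempty set $J\subset\{1,\dots,N\}$, a \emph{coordinate subbundle}
of type $J$ is a subbundle of $E_t$ that is spanned near $0$ by the $e_j$,
$j\in J$, in the given trivialization. It need not exist. Neither its
existence nor its degree depends on $t$, because $e^{-\xi}$ is diagonal and
its entries have winding number zero. Consider the condition
\begin{itemize}
\item[(C)] every proper coordinate subbundle has degree $\le0$.
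\end{itemize}
A stable bundle of degree one has no proper subbundle of positive degree.
So (C) is necessary for the orbit to meet $\cM$. Two lemmas will show that
it is sufficient. The first uses the usual tangent space argument of
Brill-Noether theory.

\begin{lemma}\label{lem:support}
If \textup{(C)} holds, then none of $\tau_1,\dots,\tau_N$ vanishes
identically.
\end{lemma}

\begin{proof}
The dimension of $Ue^{-\xi(t)}\cap H_+$ is positive. It is minimal on an
open subset of $\cT$, over which these spaces form a holomorphic vector
bundle. For finite $t$ in this subset, let $J(t)$ be the set of $j$ such
that some $v\in H^0(E_t)$ has $v_j\not\equiv0$. Choose $t^*$ with
$J=J(t^*)$ maximal. Then $J(t)=J$ for finite $t$ near $t^*$.

Extend any $v\in H^0(E_{t^*})$ to a holomorphic family $v(t)$. We have
$v(t)e^{\xi(t-t^*)}\in Ue^{-\xi(t^*)}$. Differentiation at $t^*$ shows that
\begin{equation}
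 z^{-n}v_je_j+\rd_{jn}v\qquad(j\in J,\ n\ge1)
 \label{eq:derivative}
\end{equation}
are meromorphic sections of $E_{t^*}$, with poles only at $0$. Their
components outside $J$ vanish. For each $j\in J$, choose $v$ and $n$ so that
the $j$-th component has a pole. The other components are regular, so these
$|J|$ sections are independent over the field of meromorphic functions.
They generate a coordinate subbundle $F$ of type $J$. It contains all
holomorphic sections of $E_{t^*}$ and all the sections
(\ref{eq:derivative}).

Let $\nu$ be a holomorphic section of the dual of $F$. The residue theorem,
applied to its pairing with (\ref{eq:derivative}), gives
$\Res z^{-n}v_j\nu_j=0$ for all $n\ge1$. Hence $\nu_j=0$ for all $j\in J$,
and $H^1(F)=0$. Therefore
\[
 \deg F=\dim H^0(F)=\dim H^0(E_{t^*})\ge1 .
\]
By (C), $F=E_{t^*}$. Thus $H^1(E_{t^*})=0$, the vector $s(t^*)$ spans
$H^0(E_{t^*})$, and none of its components is zero. Lemma \ref{lem:shift}
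completes the proof.
\end{proof}

Let $\cT_n\simeq\CC^{Nn}$ be the space of times with $t_{jm}=0$ for $m>n$.
Assume (C), and choose $n\ge3$ so large that no $\tau_j$ vanishes
identically on $\cT_n$. Let $Z\subset\cT_n$ be the common zero set of
$\tau_1,\dots,\tau_N$.

\begin{lemma}\label{lem:zeros}
Every component of $Z$ of codimension one is tangent to all the vector
fields $\rd_{i1}$.
\end{lemma}

\begin{proof}
Let $f=0$ be a reduced local equation of such a component at a general
point, and suppose that $\rd_{i1}f\ne0$ there. Take $j\ne i$. Let
$m_i,m_j\ge1$ be the orders of $\tau_i,\tau_j$ along the component, and put
$r=m_i+m_j$ and $d=m_i-m_j$. The coefficients of $f^{r-2}$ and $f^{r-3}$ in
the two equations (\ref{eq:mkp}) come from $D_{i1}^2$ and $D_{i1}^3$ alone.
They give
\[
 d^2-r=0,\qquad d^3-3dr+2d=0.
\]
Hence $d(d^2-1)=0$ and $r=d^2\le1$. This contradicts $r\ge2$.
\end{proof}

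Project $\cT_n$ along the direction $\sum_i\rd_{i1}$ onto $\CC^{Nn-1}$.
Components of $Z$ of codimension at least two have images of measure zero.
By Lemma \ref{lem:zeros} and Sard's theorem, so do the other components.
Hence some line in this direction avoids $Z$.

On this line $t^\circ$ is fixed and $\bar t_1$ takes all values. So $E_t$
runs through $E_{t^\circ}\otimes L$ for all line bundles $L$ of degree
zero. Since $s(t)\ne0$ on the line, (\ref{eq:kernel}) gives
$H^1(E_{t^\circ}\otimes L)=0$ for all such $L$. If $E_{t^\circ}$ were not
stable, it would have a nonzero quotient bundle of degree $\le0$. By (A2) it
would have a nonzero map to some $L^{-1}$, contrary to Serre duality. Thus
$E_{t^\circ}$ is stable, and (\ref{eq:stable}) yields the last result.

\begin{theorem}\label{th:orbit}
Let $g\in G$. The orbit $\{W_0ge^{-\xi^\circ}\mid t\text{ finite}\}$ meets
$\cM$ if and only if \textup{(C)} holds. In that case the orbit leaves
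$\cM$ only on the zero set of a nonzero entire function, the determinant of
a translated tau matrix.
\end{theorem}

For direct images of line bundles under coverings of $\Gamma$, generic
stability is the subject of a question of Beauville; see \cite{CLV}.
Theorem \ref{th:orbit} concerns degree one only, but it allows an arbitrary
local trivialization and needs no spectral curve.

\section{Conclusion}

The local correspondence of \cite{Ta} extends to a global one. Condition
(C) describes the smallest set that contains $\cM$ and is invariant under
the exponential flows. Along each orbit in this set there is an entire
matrix $T(t)$. Its determinant locates the points outside $\cM$, its Miwa
shifts give the dressing series, and it is characterized by bilinear
equations of the $N$-component KP hierarchy.

Two questions are not settled here. We have treated the standard twist,
given by a bundle of degree one. For a general degree prime to $N$, the
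stable bundle has several independent sections, and the construction of $T$
would have to be changed. For $N=2$, we have obtained bilinear equations
directly from the Grassmann variety, but we have not identified our
determinants with the fermionic expectation values of \cite{DJKM83}.

\end{document}
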